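\documentclass[letterpaper,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
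\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ord}{ord}

\title{Index and exponent of the lattice of Deligne--Lusztig classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classes of closed Deligne--Lusztig varieties span a subgroup of finite index in the Chow group of the flag variety. Kim showed that every prime factor of this index divides $|G^F|_{p'}$. We compute the index exactly, in each dimension and on each partial flag variety. For the full flag variety we also express the Schubert classes in terms of Deligne--Lusztig classes and determine the exponent of the quotient. The results hold for all finite groups of Lie type and at all primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, and let $F$ be an endomorphism of $G$ some power of which is a Frobenius morphism. Each element $w$ of the Weyl group $W$ gives a Deligne--Lusztig variety $X(w)$ of dimension $\ell(w)$ in the flag variety $\B$ \cite{DL}. These varieties depend only on the simply connected cover of the derived group, so we assume that $G$ is semisimple and simply connected. Let $Z$ be its centre, let $M=|G^F|_{p'}$, and put
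\[
Q_m=A_m(\B)\Big/\sum_{\ell(w)=m}\Z\,[\cl{X(w)}],\qquad Q=\bigoplus_m Q_m .
\]

Hansen \cite{Ha} proved that $Q$ is finite. For a Frobenius morphism $F$, Kim \cite[Theorems 3.10 and 3.11]{Ki} gave a formula for $[\cl{X(w)}]$ and proved that these classes form a basis over $\Z[1/M]$. In other words, some power of $M$ annihilates $Q$. The class formula and its regular semisimple analogue have been extended to $K$-theory in \cite{HP} and \cite{KSS}. Recently Barinaga \cite{Ba} computed the codimension one part of $Q$, which is $\operatorname{Pic}X(w_0)$, leaving aside the Suzuki and Ree groups. The same paper has an analogue of Hansen's theorem for divisors on certain partial flag varieties of type A.

Here we determine the exponent and the order of $Q$. We first invert the transition matrix from Schubert classes to Deligne--Lusztig classes (Theorem \ref{thm:inverse}), which shows that $M$ itself annihilates $Q$. The exponent of $Q$ is multiplicative over products. If $F$ permutes the simple factors of $G$ transitively and $G\neq SL_2$, it equals
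\[
\frac{|G^F/Z^F|_{p'}}{q-1}\quad\text{if $G$ is split over $\mathbb{F}_q$},\qquad\qquad |G^F/Z^F|_{p'}\quad\text{otherwise}
\]
(Theorem \ref{thm:exponent}). This decides over which rings the classes form a basis. To state the order, write $M=\prod_i(q^{d_i}-\epsilon_i)$ as in Steinberg's formula, and let $T^{wF}$ be the finite torus of type $w$. Then
\begin{equation}\label{eq:order}
|Q_m|=\prod_{\ell(w)>m}\ \frac{|T^{wF}|}{\prod_{i\,:\,d_i\mid \ell(w)-m}(q^{d_i}-\epsilon_i)} .
\end{equation}
This is a special case of Theorem \ref{thm:index}, which treats fine Deligne--Lusztig varieties in any partial flag variety. Together the two results give the structure of the $r$-primary part of $Q_m$ for primes $r$ at which the order polynomial of $G$ has a simple root (Corollary \ref{cor:cyclic}). At the other primes we obtain the order and the exponent of $Q$, but not all its elementary divisors.

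Several ideas come from earlier work. Hansen's proof intersects $\cl{X(w)}$ with Lang preimages of opposite Bruhat cells. Our dual classes are an algebraic counterpart of these cycles, modelled on the Lascoux--Sch\"utzenberger expansion of a double Schubert polynomial. We prove \eqref{eq:order} by computing an Euler characteristic of twisted Hochschild homology in two ways. The relations $f-F^*f$ behind this homology occur in Brokemper's work on Chow rings \cite{Br}, and a similar twist is applied to Soergel bimodules in \cite{BPRW}. The induction in Section \ref{sec:second} follows that of B\'edard \cite{Be} and Lusztig \cite{Lu}.

\section{Notations and definitions}

Fix an $F$-stable Borel subgroup $B$ and an $F$-stable maximal torus $T\subset B$. Let $S\subset W$ be the set of simple reflections, $n=|S|$, and $N=\ell(w_0)=\dim\B$. We write $\alpha_s$ for the simple root of $s\in S$, and $\supp(w)$ for the set of letters in a reduced word of $w$. For $I\subset S$ we have the subgroup $W_I$, the standard parabolic subgroup $P_I$, and its Levi subgroup $L_I\supset T$. The set of $w$ which are minimal in $W_Iw$ is denoted by ${}^IW$.

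Let $C_w=BwB/B$, and let $\cO_w\subset\B\times\B$ be the $G$-orbit of $(B,wB)$. With $\cL(g)=g^{-1}F(g)$ the Lang map, $X(w)=\cL^{-1}(BwB)/B$. We abbreviate $\ad(\dot w)\circ F$ to $wF$, where $\dot w$ represents $w$.

Let $V$ be the complexified character group of $T$. On $V$ we have $F^*=q\phi^{-1}$, where $q>1$ is real and $\phi$ is a real transformation of finite order. It permutes the rays spanned by the simple roots, and $\phi w\phi^{-1}=F(w)$. We say that $G$ is \emph{split} if $\phi=1$, and \emph{$F$-simple} if $F$ permutes the simple factors of $G$ transitively. The $d$-th cyclotomic polynomial is $\Phi_d$; when no argument is shown it is evaluated at $q$.

We use the following facts from \cite{BGG,De}. Let $\langle\ ,\ \rangle$ be the intersection pairing. The classes $\sigma_v=[\cl{C_{w_0v}}]\in A^{\ell(v)}(\B)$ form the basis dual to the $[\cl{C_v}]$, and $\sigma_u\cdot[\cl{C_v}]=0$ unless $u\le v$. For $K\subset S$ let $H_K$ be the quotient of $\Sym V$ by the ideal generated by the $W_K$-invariants of positive degree. Then $H=H_S$ is identified with $A^*(\B)_\C$, compatibly with $F^*$, and the $\sigma_s$ correspond to the fundamental weights. Put $\partial_s=\alpha_s^{-1}(1-s)$, and $\partial_w=\partial_{s_1}\cdots\partial_{s_k}$ for a reduced word $w=s_1\cdots s_k$. Then
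\[
\partial_w\sigma_v=\begin{cases}\sigma_{vw^{-1}}&\text{if }\ell(vw^{-1})=\ell(v)-\ell(w),\\0&\text{otherwise,}\end{cases}
\qquad
[\cl{\cO_w}]=\sum_{v\in W}\partial_w(\sigma_v)\times[\cl{C_v}]
\]
(for the second formula see also \cite[Proposition 3.8]{Ki}). In particular $\langle[\cl{C_w}],f\rangle=\partial_wf$ if $f$ has degree $\ell(w)$. Since $F$ maps $C_v$ bijectively onto $C_{F(v)}$, the class $F^*\sigma_v$ is a positive multiple of $\sigma_{F^{-1}(v)}$. Hence $\phi$ is trivial on $H^N$, and $F_*=q^N(F^*)^{-1}$ acts on $H^k$ as $q^{N-k}\phi$.

\begin{defn}
Suppose that $K\subset S$ and that $w\phi$ normalizes $W_K$. Choose homogeneous generators $f_1,\dots,f_n$ of $(\Sym V)^{W_K}$, of degrees $d_i$, such that $w\phi(f_i)=\epsilon_if_i$. For $j\geq1$ put
\[
\Delta_j^{K,w}(t)=\prod_{i\,:\,d_i\mid j}(t^{d_i}-\epsilon_i),\qquad
\Pi^{K,w}(t)=\frac{\prod_i(t^{d_i}-\epsilon_i)}{\det(t-w\phi\mid V)} .
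\]
We write $\Delta_j=\Delta_j^{S,1}$.
\end{defn}

Let $N_K=\sum_i(d_i-1)$. As $\Sym V$ is free over the invariants, taking graded traces gives
\begin{equation}\label{eq:molien}
\Pi^{K,w}(t)=\sum_k t^{N_K-k}\tr(w\phi\mid H_K^k).
\end{equation}
Steinberg's order formula \cite[\S11]{St} says that
\begin{equation}\label{eq:steinberg}
|L_K^{wF}|_{p'}=\prod_i(q^{d_i}-\epsilon_i),\qquad |T^{wF}|=\det(q-w\phi\mid V).
\end{equation}
For each $d$ the polynomial $\prod_{d_i=d}(t^d-\epsilon_i)$ is real, with constant term $\pm1$. Its value at $q$ is a positive algebraic integer congruent to $\pm1$ modulo $q$. This value is also rational, being up to sign the determinant of $(wF)^*-1$ on the indecomposable invariants of degree $d$. Thus $\Delta_j^{K,w}(q)$ is a positive integer prime to $p$. It divides $M$, since $L_K^{wF}$ is isomorphic to a subgroup of $G^F$.

\section{Schubert classes in terms of Deligne--Lusztig classes}

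\subsection{A trace formula}
Inside a trace or a product of operators, an element of $H$ stands for multiplication by that element. The next lemma restates \cite[Theorem 3.10]{Ki}. We include the proof so as to cover the Suzuki and Ree groups.

\begin{lemma}\label{lem:trace}
If $f,g\in H$ are homogeneous and $\deg f+\deg g=\ell(w)$, then
\[
\langle[\cl{X(w)}],\,f\cdot F^*g\rangle=\tr(f\,\partial_w\,g\,F_*\mid H).
\]
\end{lemma}

\begin{proof}
The scheme $(\mathrm{id},F)^{-1}(\cl{\cO_w})\subset\B$ has preimage $\cL^{-1}(\cl{BwB})$ in $G$. Since $\cL$ is \'etale and surjective, this scheme is reduced, has the expected codimension, and contains $X(w)$ as a dense subset. Therefore
\[
[\cl{X(w)}]=(\mathrm{id},F)^*[\cl{\cO_w}]=\sum_v\partial_w(\sigma_v)\cdot F^*[\cl{C_v}].
\]
By the projection formula, its pairing with a class $h$ is $\sum_v\langle[\cl{C_v}],F_*(h\,\partial_w\sigma_v)\rangle=\tr(F_*\,h\,\partial_w)$. Take $h=(F^*g)f$, and use $F_*\circ(F^*g)=g\circ F_*$ and the cyclicity of the trace.
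\end{proof}

\subsection{The dual basis}
A sum over $v=a\cdot b$ will always run over the factorizations with $\ell(v)=\ell(a)+\ell(b)$.

\begin{lemma}\label{lem:zero}
The class $\theta_v=\sum_{v=a\cdot b}(-1)^{\ell(a)}\sigma_{a^{-1}}\sigma_b$ is zero for $v\neq1$.
\end{lemma}

\begin{proof}
This is clear if $\ell(v)=1$. Let $\ell(v)\ge2$ and $s\in S$. The rule
$\partial_s(fg)=\partial_s(f)g+f\partial_s(g)-\alpha_s\partial_s(f)\partial_s(g)$ gives
\[
\partial_s\theta_v=-\theta_{sv}+\theta_{vs}+\alpha_s\theta_{svs},
\]
where the three terms are present only if $sv<v$, $vs<v$, and $\ell(svs)=\ell(v)-2$, respectively. None of $sv,vs,svs$ is the identity, so $\partial_s\theta_v=0$ by induction on length. Thus $\theta_v$ pairs to zero with every Schubert class.
\end{proof}

\begin{lemma}\label{lem:operator}
Let $E_{v,w}=\sum_{v=a\cdot b}(-1)^{\ell(a)}\sigma_{a^{-1}}\circ\partial_w\circ\sigma_b$. If $\ell(v)\geq\ell(w)$, then $E_{v,w}=\delta_{v,w}\,w$ as operators on $H$.
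\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being Lemma \ref{lem:zero}. Write $w=w's$ with $w'<w$. From $\partial_s\circ g=g\circ\partial_s+\partial_s(g)\circ s$ we get
\[
E_{v,w}=E_{v,w'}\,\partial_s+E_{vs,w'}\,s,
\]
the second term being present only if $vs<v$. By induction the first term is zero and the second is $\delta_{vs,w'}\,w's$.
\end{proof}

\begin{thm}\label{thm:inverse}
For $w\in W$ define
\[
\eta_w=\sum_{w=a\cdot b}(-1)^{\ell(a)}\sigma_{a^{-1}}\cdot F^*\sigma_b\ \in A^{\ell(w)}(\B),\qquad D_w=\frac{M}{|T^{wF}|}.
\]
Then $\langle[\cl{X(w)}],\eta_v\rangle=\delta_{v,w}D_w$ whenever $\ell(v)=\ell(w)$. Consequently every $z\in A_m(\B)$ satisfies
\[
M z=\sum_{\ell(w)=m}|T^{wF}|\,\langle z,\eta_w\rangle\,[\cl{X(w)}].
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:trace} and \ref{lem:operator}, the pairing is $\tr(E_{v,w}F_*)=\delta_{v,w}\tr(wF_*)$. By \eqref{eq:molien} and \eqref{eq:steinberg}, $\tr(wF_*)=\Pi^{S,w}(q)=D_w$. So the $[\cl{X(w)}]$ and the $\eta_w/D_w$ are dual bases over $\mathbb{Q}$. The last formula follows because $A_m(\B)$ is torsion free.
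\end{proof}

\section{The exponent of \texorpdfstring{$Q$}{Q}}

Let $e$ be the exponent of $Q$, and let $c_w$ be the largest integer dividing $\eta_w$ in $A^*(\B)$. By Theorem \ref{thm:inverse}, $c_w$ divides $D_w$ and
\begin{equation}\label{eq:lcm}
e=\operatorname{lcm}\{D_w/c_w : w\in W\}.
\end{equation}
We therefore look for elements $w$ for which both $c_w$ and $|T^{wF}|$ are small.

\subsection{Divisibility of \texorpdfstring{$\eta_w$}{the dual classes}}
Let $J\subset S$ be connected in the Dynkin diagram and let $s_0\in J$. Define $w_J$ to be the product of the elements of $J$, written in an order in which the distance from $s_0$ does not increase. Then $s_0$ is the only right descent of $w_J$. We put $w_\emptyset=1$.

\begin{lemma}\label{lem:content}
\begin{enumerate}
\item If $F^{-1}(s)\notin\supp(w)$ for every right descent $s$ of $w$, then $c_w=1$.
\item If $G$ is split, then $q-1$ divides $c_w$ for all $w\neq1$, and $c_{w_J}=q-1$ for $J\neq\emptyset$.
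\end{enumerate}
\end{lemma}

\begin{proof}
Pair $\eta_w$ with $[\cl{C_{w^{-1}}}]$. The term with $b=1$ contributes $(-1)^{\ell(w)}$. Any other term contributes zero unless $F^{-1}(b)\le w^{-1}$. Each right descent of $b$ is a right descent of $w$, so (1) follows.

In the split case $F^*\sigma_b=q^{\ell(b)}\sigma_b$. Thus $\eta_w\equiv\theta_w=0$ modulo $q-1$ for $w\ne1$. Now let $w=w_J$. If $\ell(b)\geq2$, a reduced word of $b$ ends in $ss_0$ with $s$ adjacent to $s_0$. But $s_0$ occurs in $w^{-1}$ only as the first letter, so $ss_0\not\le w^{-1}$ and the term is zero. There remains $b=s_0$, for which $w^{-1}=s_0a^{-1}$ and $s_0\notin\supp(a)$. Since $\sigma_{s_0}$ is fixed by all simple reflections other than $s_0$,
\[
\partial_{s_0}\partial_{a^{-1}}(\sigma_{a^{-1}}\sigma_{s_0})=\partial_{s_0}\sigma_{s_0}=1 .
\]
The whole pairing is therefore $(-1)^{\ell(w)}(1-q)$.
\end{proof}

\subsection{Orders of tori}
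Suppose that the Dynkin diagram is connected. The table below selects some connected subsets $J$. In the split case we give their types and $s_0$ is arbitrary. In the other cases we use Bourbaki's numbering and take $s_0$ not fixed by $F$. There $J$ meets each $F$-orbit at most once, so Lemma \ref{lem:content}(1) applies to $w_J$.

Each $w_J$ is a Coxeter element, possibly twisted, of an $F$-stable standard parabolic subgroup of $W$. The third column comes from \eqref{eq:steinberg} and the known eigenvalues of such elements \cite[\S7]{Sp}. For the last column see \cite[\S24.1]{MT}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{type}&J&\text{the numbers }|T^{w_JF}|&|Z^F|\\ \hline
A_n&A_n,\ A_{n-1}&\frac{q^{n+1}-1}{q-1},\ \ q^n-1&(n+1,q-1)\\
B_n,\ C_n&S,\ A_{n-1}&q^n+1,\ \ q^n-1&(2,q-1)\\
D_n&D_n,\ A_{n-1},\ A_{n-2}&(q^{n-1}+1)\Phi_2,\ \ q^n-1,\ \ (q^{n-1}-1)\Phi_1&(4,q^n-1)\\
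G_2;\ F_4;\ E_8&S&\Phi_6;\ \ \Phi_{12};\ \ \Phi_{30}&1\\
E_6&E_6&\Phi_3\Phi_{12}&(3,q-1)\\
E_7&E_7,\ E_6&\Phi_2\Phi_{18},\ \ \Phi_1\Phi_3\Phi_{12}&(2,q-1)\\
{}^2A_n&[1,\lceil\frac n2\rceil],\ [1,\lceil\frac n2\rceil-1]&\frac{q^{n+1}+(-1)^{n}}{q+1},\ \ q^n-(-1)^n\ \text{(in some order)}&(n+1,q+1)\\
{}^2D_n&[1,n-1],\ [2,n-1]&q^n+1,\ \ (q^{n-1}+1)\Phi_1&(4,q^n+1)\\
{}^3D_4&[1,2]&\Phi_{12}&1\\
{}^2E_6&[1,4]&\Phi_{18}&(3,q+1)\\
{}^2B_2;\ {}^2G_2&\{1\}&q^2-\sqrt2q+1;\ \ q^2-\sqrt3q+1&1\\
{}^2F_4&[1,2]&q^4-\sqrt2q^3+q^2-\sqrt2q+1&1
\end{array}
\]

\begin{lemma}\label{lem:gcd}
In each type, $|Z^F|$ is the greatest common divisor of $|T^F|$ and the listed numbers $|T^{w_JF}|$.
\end{lemma}

\begin{proof}
We have $Z^F\subset T^{wF}$ for all $w$, so it is enough to bound the gcd from above. Note that every prime factor of $|T^F|$ divides $q^\delta-1$, where $\delta$ is the order of $\phi$.

For $A_n$ and ${}^2A_n$, put $x=q$ and $x=-q$ respectively, and use
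$\gcd(\frac{x^{n+1}-1}{x-1},x^n-1)=\gcd(n+1,x-1)$. Types $B_n$ and $C_n$ are immediate.

For $D_n$ and ${}^2D_n$, an odd prime dividing the last two listed numbers must divide $q-1$, and then it does not divide the first. So the gcd is a power of $2$, and we may assume that $q$ is odd. In type $D_n$, the $2$-part $|Z^F|$ is attained by the first number if $q\equiv1\pmod4$, by the second if $q\equiv3\pmod4$ and $n$ is odd, and by the third otherwise. In type ${}^2D_n$ it is attained by the second number if $q\equiv3\pmod4$ and $n$ is odd, and by the first otherwise.

The numbers $\Phi_6,\Phi_{12},\Phi_{18},\Phi_{30}$ are odd and congruent to $1$ modulo $q-1$. This settles $G_2,F_4,E_8$. For $E_7$ it leaves only the prime $2$, and one of $q\pm1$ is not divisible by $4$. For $E_6$ and ${}^2E_6$, we have $\Phi_3\equiv3\pmod{q-1}$ and $\Phi_{18}\equiv3\pmod{q+1}$, and neither number is divisible by $9$. For ${}^3D_4$, the odd number $\Phi_{12}$ divides $q^6+1$ and so is prime to $q^3-1$. For ${}^2B_2,{}^2G_2,{}^2F_4$, the listed number divides $q^4+1$, $q^4-q^2+1$, $q^8-q^4+1$ respectively, and so is prime to $q^2-1$.
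\end{proof}

\subsection{The exponent}

\begin{thm}\label{thm:exponent}
The exponent $e$ of $Q$ is the product of the corresponding exponents for the $F$-simple factors of $G$. If $G$ is $F$-simple, then
\[
e=\begin{cases}
q+1&\text{if }G=SL_2,\\
|G^F/Z^F|_{p'}/(q-1)&\text{if $G$ is split of rank at least $2$},\\
|G^F/Z^F|_{p'}&\text{if $G$ is not split.}
\end{cases}
\]
\end{thm}

\begin{proof}
The transition matrix of a product is the Kronecker product of the transition matrices. Putting these in Smith normal form gives the first assertion. Let $G$ be $F$-simple. For $SL_2$ the two classes are $(q+1)[\mathrm{pt}]$ and $[\B]$. In general each $D_w$ divides $M/|Z^F|=|G^F/Z^F|_{p'}$, because $Z^F\subset T^{wF}$.

Suppose that $G$ is split and $n\geq2$, and put $M'=M/(q-1)$. We have $D_1/c_1=M'/(q-1)^{n-1}$, and the table shows that $|Z^F|$ divides $(q-1)^{n-1}$. For $w\ne1$, Lemma \ref{lem:content}(2) says that $D_w/c_w$ divides $M'/|T^{wF}|$, with equality for the listed $w_J$. By \eqref{eq:lcm} and Lemma \ref{lem:gcd}, $e=M'/|Z^F|$.

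Suppose that $G$ is not split. It suffices to find elements $w$ with $c_w=1$ for which the numbers $|T^{wF}|$ have gcd $|Z^F|$. If the diagram is connected, take $1$ and the listed $w_J$. Otherwise $F$ cyclically permutes $k\geq2$ simple factors. Let $G_1$ be one of them, with torus $T_1$, centre $Z_1$ and Weyl group $W_1$. Lemma \ref{lem:content}(1) gives $c_w=1$ for all $w\in W_1$. Projection to $G_1$ gives $T^{wF}\simeq T_1^{wF^k}$ and $Z^F\simeq Z_1^{F^k}$. Now apply Lemma \ref{lem:gcd} to $(G_1,F^k)$.
\end{proof}

\begin{cor}
The classes $[\cl{X(w)}]$ form a basis of $A_*(\B)$ over a commutative ring if and only if $e$ is a unit in that ring. If no $F$-simple factor of $G$ is $SL_2$, this holds if and only if $M$ is a unit.
\end{cor}

\begin{proof}
The determinant of the transition matrix is $\pm|Q|$, which has the same prime factors as $e$. For the second assertion we may assume that $G$ is $F$-simple. If $G$ is not split, then $|Z^F|^2$ divides $M$ by \eqref{eq:steinberg} and the table, and the claim follows. If $G$ is split, then $M=|\B^F|(q-1)^n$, and $e$ is the product of the integers $|\B^F|$ and $(q-1)^{n-1}/|Z^F|$. A prime factor of $|Z^F|$ divides both $q-1$ and $|W|$, and hence divides $|\B^F|=\sum_wq^{\ell(w)}$. So $e$ and $M$ again have the same prime factors.
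\end{proof}

\section{The order of \texorpdfstring{$Q_m$}{Qm} and its analogues for partial flag varieties}

Let $I\subset S$ and let $\pi:\B\to G/P_I$ be the projection.

\begin{defn}
For $w\in{}^IW$, the \emph{fine Deligne--Lusztig variety} is $X_I(w)=\pi(X(w))$. For any $w\in W$, let $K_I(w)$ be the largest subset $K\subset I$ with $wF(K)w^{-1}=K$.
\end{defn}

The $X_I(w)$ form Lusztig's partition of $G/P_I$; see \cite[\S2.3]{HLZ}. We will compute the index of the subgroup spanned by their classes.

\subsection{An Euler characteristic}
We replace $q$ by a variable. Let $\Lambda=\C[t,t^{-1}]$ and $R=\Lambda\otimes\Sym V$, graded with $\deg V=1$ and $\deg t=0$. Put $R^J=R^{W_J}$, and extend the scalars of $H_J$ to $\Lambda$. Let $\Theta$ be the $\Lambda$-algebra automorphism of $R$ which is $t^{-1}\phi$ on $V$. Thus $t^N\Theta$ specializes to $F_*$ on $H$ at $t=q$.

The nil-Hecke algebra $\cN_J=\End_{R^J}(R)$ is a graded matrix algebra over $R^J$. It has basis $\{\partial_u\}_{u\in W_J}$ as a left and as a right $R$-module, with $\deg\partial_u=-\ell(u)$. The product $\partial_u\partial_v$ is $\partial_{uv}$ if the lengths add and is zero otherwise. By the Leibniz rule,
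\begin{equation}\label{eq:commute}
\partial_u\circ g\in u(g)\,\partial_u+\sum_{u'<u}R\,\partial_{u'}\qquad(g\in R).
\end{equation}

For a $\Lambda$-module of finite length, put $\ord(\bigoplus_i\Lambda/(a_i))=\prod_ia_i$. We write $\doteq$ for equality up to a unit of $\Lambda$. Hochschild homology is taken over $\Lambda$, and all our algebras and bimodules are free over $\Lambda$.

\begin{defn}
Let $\cM$ be a graded $\cN_I$-bimodule, $m\in\Z$, and $\bb$ a finite family of elements of $\cM$ of degree $-m$. It defines a map from the free module $\Lambda^{\bb}$, placed in homological degree $0$, to the degree $-m$ part of the Hochschild complex of $\cM$. Let $\mathcal C$ be the cone of this map. We call $\bb$ \emph{full} if $\bigoplus_jH_j(\mathcal C)$ has finite length, and in that case we put
\[
\chi_m(\cM,\bb)=\prod_j\ord(H_j(\mathcal C))^{(-1)^j}.
\]
\end{defn}

Equivalently, $\bb$ is full if $\Lambda^{\bb}\to\HH_0(\cN_I,\cM)_{-m}$ is injective, and its cokernel and $\HH_{>0}(\cN_I,\cM)_{-m}$ have finite length. These modules are then the homology of $\mathcal C$. We use two standard properties.

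\begin{enumerate}
\item[(a)] Let $0\to\cM'\to\cM\to\cM''\to0$ be exact and $\bb=\bb'\sqcup\bb''$ with $\bb'\subset\cM'$. If $\bb'$ is full in $\cM'$ and $\bb''$ is full in $\cM''$, then $\bb$ is full and
$\chi_m(\cM,\bb)\doteq\chi_m(\cM',\bb')\chi_m(\cM'',\bb'')$.
Indeed, the three cones form a short exact sequence.
\item[(b)] Let $\cP$ be a $(D,E)$-bimodule which is projective on each side, and let $\cQ$ be an $(E,D)$-bimodule. Then
$\HH_*(D,\cP\otimes_E\cQ)\simeq\HH_*(E,\cQ\otimes_D\cP)$,
and on $\HH_0$ this isomorphism exchanges the two factors. Indeed, both sides compute $\operatorname{Tor}_*^{D^{\mathrm{op}}\otimes E}(\cP,\cQ)$.
\end{enumerate}

\subsection{Computation by Morita equivalence}

\begin{prop}\label{prop:morita}
Let $I\subset J\subset S$, and suppose that $w\phi$ normalizes $W_J$. Let $\beta_k$ be the rank of $(H_J^k)^{W_I}$, and let $(h_i)$ be a $\Lambda$-basis of $(H_J^m)^{W_I}$. A family $\bb$ of degree $-m$ in the $\cN_I$-bimodule $\cN_Jw\Theta$ is full if and only if the matrix $(\tr(h_ib\mid H_J))_{i,\,b\in\bb}$ is square with nonzero determinant. In that case
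\[
\chi_m(\cN_Jw\Theta,\bb)\doteq\det\big(\tr(h_ib\mid H_J)\big)\prod_{j\geq1}\big(\Delta_j^{J,w}\big)^{\beta_{m+j}} .
\]
\end{prop}

\begin{proof}
Put $E=R^J$ and $\Psi=w\Theta$. The bimodule $\cN_J\Psi$ consists of the $\Lambda$-linear operators $a$ on $R$ with $a(zf)=\Psi(z)a(f)$ for $z\in E$. Since $R$ is finite and free over $E$,
\[
\cN_J\Psi\simeq R\otimes_EE\Psi\otimes_E\Hom_E(R,E),
\]
where $g\otimes\Psi\otimes\mu$ is the operator $f\mapsto g\,\Psi(\mu(f))$.

Let $\varepsilon\in\cN_I$ be the averaging projector onto $R^I$. Then $R\simeq\cN_I\varepsilon$ is projective over $\cN_I$, and
\[
\Hom_E(R,E)\otimes_{\cN_I}R\simeq\Hom_E(R^I,E),\qquad \mu\otimes g\mapsto(h\mapsto\mu(gh)).
\]
The left and right actions of $E$ on this module agree. It is free over $E$ on the graded dual of $H_J^{W_I}$. Property (b) with $\cP=R$ therefore gives
\begin{equation}\label{eq:HH}
\HH_*(\cN_I,\cN_J\Psi)_{-m}\simeq\bigoplus_{j\geq0}\big((H_J^{m+j})^{W_I}\big)^*\otimes_\Lambda\HH_*(E,E\Psi)_j .
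\end{equation}

The summand $j=0$ is $((H_J^m)^{W_I})^*$, in homological degree $0$. The component of $b=g\otimes\Psi\otimes\mu$ in it sends $h$ to the constant term $\mu(gh)(0)$. On $H_J$ the operator $hb$ is $f\mapsto\mu(f)(0)\,hg$, whose trace is also $\mu(gh)(0)$. By linearity, the component of any $b$ is the functional $h\mapsto\tr(hb\mid H_J)$.

Since $E=\Lambda[f_1,\dots,f_n]$, the groups $\HH_*(E,E\Psi)$ are the homology of the Koszul complex $E\otimes\bigwedge(\xi_1,\dots,\xi_n)$, with $\deg\xi_i=d_i$ and
\[
\xi_i\mapsto f_i-\Psi f_i=a_if_i,\qquad a_i=1-\epsilon_it^{-d_i}.
\]
Grade this complex by $\nu\in\Z_{\ge0}^n$, giving both $f_i$ and $\xi_i$ the $i$-th unit vector as degree. The part of degree $\nu$ is the Koszul complex over $\Lambda$ on the scalars $a_i$ with $\nu_i>0$. If there is just one such $i$, its homology is $\Lambda/(a_i)$ in degree $0$. If there are at least two, it is the cone of an endomorphism of a complex with finite length homology, so its multiplicative Euler characteristic is $1$. Hence for $j\geq1$ the module $\HH_*(E,E\Psi)_j$ has finite length and Euler characteristic $\prod_{d_i\mid j}a_i\doteq\Delta_j^{J,w}$. The proposition now follows from \eqref{eq:HH}.
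\end{proof}

\subsection{Computation by double cosets}\label{sec:second}
Call a triple $(x,I,J)$, with $x\in W$ and $I,J\subset S$, \emph{admissible} if $x^{-1}Ix\subset J$ and $F(I)\subset J$. We have $\cN_Ix=x\cN_{x^{-1}Ix}$ and $\Theta\cN_I=\cN_{F(I)}\Theta$. So the set of operators $x\cN_J\Theta$ is an $\cN_I$-bimodule.

\begin{prop}\label{prop:cosets}
Let $(x,I,J)$ be admissible, $I'=x^{-1}Ix$, and $m\in\Z$. Let $z$ range over ${}^{I'}W\cap W_J$. Then the family $\bb=(x\partial_z\Theta)_{\ell(z)=m}$ is full, and
\[
\chi_m(x\cN_J\Theta,\bb)\doteq\prod_{\ell(z)=m}\Pi^{K_I(xz),\,xz}\prod_{\ell(z)>m}\Delta_{\ell(z)-m}^{K_I(xz),\,xz}.
\]
\end{prop}

\begin{proof}
We use induction on $|J|$. If $|I|=|J|$, then $I'=J=F(I)$. So $z=1$ is the only index, $K_I(x)=I$, and $x\cN_J\Theta=\cN_Ix\Theta$. Apply Proposition \ref{prop:morita} to the pair $I\subset I$, for which $H_I^{W_I}=\Lambda$. It gives $1$ if $m>0$ and $\Delta^{I,x}_{-m}$ if $m<0$. For $m=0$ it gives $\tr(x\Theta\mid H_I)\doteq\Pi^{I,x}\ne0$, by \eqref{eq:molien}.

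Now let $|I|<|J|$ and put $J_1=F(I)$. Let $y$ run over the minimal representatives of $W_{I'}\backslash W_J/W_{J_1}$, and put $I_y=I'\cap yJ_1y^{-1}$. We recall three facts from \cite[\S2.1]{GP}.
\begin{enumerate}
\item[(i)] $W_{I'}\cap yW_{J_1}y^{-1}=W_{I_y}$.
\item[(ii)] Each element of $W_{I'}yW_{J_1}$ is uniquely $u_1yu_2$, with $u_1\in W_{I'}$ minimal in $u_1W_{I_y}$ and $u_2\in W_{J_1}$. The lengths add.
\item[(iii)] The elements of ${}^{I'}W\cap W_{I'}yW_{J_1}$ are the products $yz_1$ with $z_1\in{}^{y^{-1}I_yy}W\cap W_{J_1}$.
\end{enumerate}

List the $y$ by nondecreasing length. The union of an initial segment of the double cosets is a lower set for the Bruhat order. By \eqref{eq:commute}, the $R$-spans of the corresponding $\partial_u$ filter $\cN_J$ by $(\cN_{I'},\cN_{J_1})$-bimodules. The subquotient $\cM_y$ has the $\partial_u$ with $u\in W_{I'}yW_{J_1}$ as a basis over $R$ on either side. We claim that
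\[
\cN_{I'}\otimes_{\cN_{I_y}}y\cN_{J_1}\longrightarrow\cM_y,\qquad a\otimes yb\mapsto a\,\partial_y\,b,
\]
is an isomorphism; it lowers degrees by $\ell(y)$.

For the map to be well defined we need $c\,\partial_y=\partial_y\,(y^{-1}cy)$ in $\cM_y$, for generators $c$ of $\cN_{I_y}$. For $c\in R$ this is \eqref{eq:commute}. For $c=\partial_s$ with $s\in I_y$, put $s'=y^{-1}sy$. Then $y^{-1}\alpha_s=\alpha_{s'}$, so $y^{-1}cy=\partial_{s'}$ and both sides equal $\partial_{sy}$. By (ii), the map sends the right $R$-basis $\partial_{u_1}\otimes y\partial_{u_2}$ to a basis. This proves the claim.

Put $I_1=xI_yx^{-1}\subset I$. The triple $(xy,I_1,J_1)$ is admissible, and the claim identifies $x\cM_y\Theta$ with $\cN_I\otimes_{\cN_{I_1}}xy\cN_{J_1}\Theta$. Property (b) with $\cP=\cN_I$ gives
\[
\HH_*(\cN_I,x\cM_y\Theta)_{-m}\simeq\HH_*(\cN_{I_1},xy\cN_{J_1}\Theta)_{-(m-\ell(y))}.
\]
For $z=yz_1$ as in (iii), the class of $x\partial_z\Theta$ corresponds to that of $xy\partial_{z_1}\Theta$.

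Finally, $K=K_I(xz)$ satisfies $x^{-1}Kx=zF(K)z^{-1}\subset I'\cap yW_{J_1}y^{-1}=I_y$, by (i). Hence $K_I(xz)=K_{I_1}(xyz_1)$. Since $|J_1|<|J|$, the induction hypothesis shows that $x\cM_y\Theta$ contributes exactly the factors indexed by $z\in W_{I'}yW_{J_1}$. Property (a) completes the proof.
\end{proof}

We now compare the two computations.

\begin{prop}\label{prop:det}
Let $v^{-1}$ and $w$ range over the elements of ${}^IW$ of length $m$. Then
\[
\det\big(t^N\tr(\sigma_v\partial_w\Theta\mid H)\big)
=\pm\prod_{\substack{w\in{}^IW\\ \ell(w)=m}}\Pi^{K_I(w),w}(t)
\prod_{\substack{w\in{}^IW\\ \ell(w)>m}}\frac{\Delta^{K_I(w),w}_{\ell(w)-m}(t)}{\Delta_{\ell(w)-m}(t)} .
\]
\end{prop}

\begin{proof}
The $\sigma_v$ with $v^{-1}\in{}^IW$ are the pull-backs of the Schubert classes of $G/P_I$, and they form a basis of $H^{W_I}$. Apply Proposition \ref{prop:cosets} to $(1,I,S)$ and Proposition \ref{prop:morita} to $\cN_S\Theta$. This gives the identity up to a unit $ct^k$ of $\Lambda$.

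The right side takes the value $\pm1$ at $t=0$. The entries on the left are polynomials in $t$, and only $H^N$ contributes to their constant terms. These terms are
$\langle\partial_w\sigma_{w_0},\sigma_v\rangle=\langle[\cl{C_{w^{-1}}}],\sigma_v\rangle=\delta_{v,w^{-1}}$.
Thus $k=0$ and $c=\pm1$.
\end{proof}

\subsection{The index}
The following description of the fibres of $\pi$ is known for Frobenius morphisms (see \cite{Be,Lu}). We give a direct proof.

\begin{lemma}\label{lem:fibre}
Let $w\in{}^IW$ and $K=K_I(w)$. Every fibre of $X(w)\to X_I(w)$ has $\Pi^{K,w}(q)$ points.
\end{lemma}

\begin{proof}
Let $B',B''$ lie in one fibre, and let $u\in W_I$ be their relative position. Passing through $B''$, we see that $(B',F(B''))$ has relative position $uw$, of length $\ell(u)+\ell(w)$. Passing through $F(B')$, this position is $wu'$ for some $u'\le F(u)$. Hence $uw=wF(u)$, that is, $u$ commutes with $\psi=(w\phi)^{-1}$.

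We claim that $J=\supp(u)$ lies in $K$. Identify roots with the rays they span. Since $w\in{}^IW$, the map $\psi$ preserves the sign of every root of $L_I$. It therefore preserves the set $\{\alpha>0:u^{-1}\alpha<0\}$. The roots in this set are supported in $J$, and each $\alpha_s$ with $s\in J$ occurs in one of them. As all the $\psi\alpha_s$ with $s\in J$ are positive, they must be supported in $J$. So $\psi$ permutes the positive roots of $L_J$, hence its simple roots. This proves the claim.

It follows that the fibre through $gB\in X(w)$ is contained in $gL_KB/B$. Changing $g$ within $gB$, we may write $\cL(g)=\dot w\,l\,v$, with $l\in B\cap L_{F(K)}$ and $v$ in the unipotent radical of $P_{F(K)}$. The endomorphism $F'=\ad(\dot wl)\circ F$ preserves $L_K$ and $B_K=B\cap L_K$. For $h\in L_K$ we have $\cL(gh)\in h^{-1}F'(h)\,\dot wB$. If $h^{-1}F'(h)\in B_KzB_K$ with $z\in W_K$, this lies in $BzwB$. So the fibre is in bijection with $(L_K/B_K)^{F'}$. On $L_K$, the endomorphisms $F'$ and $wF$ differ by an inner automorphism. By Lang's theorem the number of points is $|L_K^{wF}|/|B_K^{wF}|=|L_K^{wF}|_{p'}/|T^{wF}|=\Pi^{K,w}(q)$.
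\end{proof}

\begin{thm}\label{thm:index}
The classes $[\cl{X_I(w)}]$, for $w\in{}^IW$ of length $m$, are linearly independent. They span a subgroup of $A_m(G/P_I)$ of index
\[
\prod_{\substack{w\in{}^IW\\ \ell(w)>m}}\frac{\Delta^{K_I(w),w}_{\ell(w)-m}(q)}{\Delta_{\ell(w)-m}(q)} .
\]
In particular they form a basis over $\Z[1/M]$. For $I=\emptyset$ the index is given by \eqref{eq:order}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:trace}, the matrix of Proposition \ref{prop:det} at $t=q$ expresses the classes $\pi_*[\cl{X(w)}]$ in the Schubert basis of $A_m(G/P_I)$. By that proposition, its determinant is nonzero and prime to $p$.

The group $G^F$ permutes the components of $X(w)$ transitively, because $\cL^{-1}(BwB)$ is a $G^F$-torsor over the irreducible variety $BwB$. Lemma \ref{lem:fibre} therefore gives
\[
\pi_*[\cl{X(w)}]=p^{a_w}\,\Pi^{K_I(w),w}(q)\,[\cl{X_I(w)}],
\]
where $p^{a_w}$ is a degree of inseparability. It divides the determinant, so $a_w=0$. Dividing the determinant by the factors $\Pi^{K_I(w),w}(q)$ gives the stated index. Each numerator divides $M$, and for $I=\emptyset$ it equals $|T^{wF}|$ by \eqref{eq:steinberg}.
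\end{proof}

Suppose now that $F$ is a Frobenius morphism over $\mathbb{F}_q$. Let $M(t)=\prod_i(t^{d_i}-\epsilon_i)\in\Z[t]$ be the order polynomial of $G$, so that $M=M(q)$. Let $\iota_m(t)$ be the product in \eqref{eq:order} with $q$ replaced by $t$.

\begin{cor}\label{cor:cyclic}
Let $r$ be a prime such that $q$ is a simple root of $M(t)$ modulo $r$. Let $\Phi_d(t)$ be the unique cyclotomic factor of $M(t)$ with $r\mid\Phi_d(q)$, let $r^a$ be the $r$-part of $M$, and let $\mu$ be the multiplicity of $\Phi_d(t)$ in $\iota_m(t)$. Then the $r$-primary part of $Q_m$ is $(\Z/r^a)^{\mu}$.
\end{cor}

\begin{proof}
Here $\phi$ permutes the Schubert classes. So the matrix of Proposition \ref{prop:det} for $I=\emptyset$ has entries in $\Z[t]$. Its determinant $\pm\iota_m(t)$ is a product of cyclotomic factors of $M(t)$, and so vanishes to order $\mu$ at $q$ modulo $r$. Hence the transition matrix has corank at most $\mu$ modulo $r$, and the $r$-primary part of $Q_m$ is generated by $\mu$ elements. It is annihilated by $r^a$ (Theorem \ref{thm:inverse}) and has order $r^{a\mu}$ (Theorem \ref{thm:index}).
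\end{proof}

\section{Example: type A}

\begin{example}[Type A$_2$]
Let $G^F=SL_3(q)$. By \cite[\S6]{Ki}, $[\cl{X(s_1s_2)}]=q[\cl{C_{s_1s_2}}]+[\cl{C_{s_2s_1}}]$, and symmetrically for $s_2s_1$. The class $\eta_{s_1s_2}=(q-1)(q\sigma_{s_1s_2}-\sigma_{s_2s_1})$ pairs with these two classes to give $(q-1)(q^2-1)=M/\Phi_3$ and $0$. Kim's formulas also give
\[
Q_0=\Z/\Phi_2\Phi_3,\qquad Q_1=(\Z/\Phi_3)^2,\qquad Q_2=\Z/\Phi_1\Phi_2 .
\]
For $G^F=SU_3(q)$ they give
\[
Q_0=\Z/\Phi_2\Phi_6,\qquad Q_1=\Z/\Phi_2\oplus\Z/\Phi_1\Phi_2^2,\qquad Q_2=(\Z/\Phi_2)^2 .
\]
The orders agree with \eqref{eq:order}. The exponents are $|PSL_3(q)|_{p'}/(q-1)$ and $|PSU_3(q)|_{p'}$, as in Theorem \ref{thm:exponent}.
\end{example}

\begin{example}[Type A$_3$]
Let $G^F=SL_4(q)$. The degrees are $2,3,4$, and $|T^{wF}|=(q-1)^{-1}\prod_i(q^{\lambda_i}-1)$ if $w$ has cycle type $\lambda$. Formula \eqref{eq:order} gives
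\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
m&0&1&2&3&4&5\\ \hline
|Q_m|&\Phi_2^2\Phi_3\Phi_4&\Phi_2^3\Phi_3^3\Phi_4^3&\Phi_1^2\Phi_2^6\Phi_3\Phi_4^5&\Phi_1^4\Phi_2^4\Phi_3^3\Phi_4^2&\Phi_1^2\Phi_2^4\Phi_4^2&\Phi_1\Phi_2^2
\end{array}
\]
The exponent of $Q$ is $\Phi_1^2\Phi_2^2\Phi_3\Phi_4/\gcd(4,q-1)$. If $r$ is an odd prime and $r^a>1$ is the $r$-part of $q^2+1$, then the $r$-primary parts of $Q_0,\dots,Q_5$ are free $\Z/r^a$-modules of ranks $1,3,5,2,2,0$.
\end{example}

\begin{thebibliography}{BPRW}

\bibitem[Ba]{Ba} E.~Barinaga, \emph{On the Picard group of Deligne--Lusztig varieties}, arXiv:2611.35753.

\bibitem[B\'e]{Be} R.~B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra \textbf{93} (1985).

\bibitem[BPRW]{BPRW} A.~Beliakova, K.~Putyra, L.-H.~Robert and E.~Wagner, \emph{A proof of Dunfield--Gukov--Rasmussen conjecture}, arXiv:2210.00878.

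\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973).

\bibitem[Br]{Br} D.~Brokemper, \emph{On the Chow ring of the stack of truncated Barsotti--Tate groups and of the classifying space of some Chevalley groups}, thesis, Paderborn, 2016.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[De]{De} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974).

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Ha]{Ha} S.~H.~Hansen, \emph{The geometry of Deligne--Lusztig varieties; higher-dimensional AG codes}, thesis, Aarhus, 1999.

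\bibitem[HLZ]{HLZ} X.~He, C.~Li and Y.~Zhu, \emph{Fine Deligne--Lusztig varieties and arithmetic fundamental lemmas}, arXiv:1901.02870.

\bibitem[HP]{HP} T.~Hudson and D.~Peters, \emph{On the $K$-theoretic fundamental classes of Deligne--Lusztig varieties}, arXiv:1904.08168.

\bibitem[Ki]{Ki} D.~Kim, \emph{Homology class of a Deligne--Lusztig variety and its analogues}, arXiv:1603.09295.

\bibitem[KSS]{KSS} A.~Knutson, M.~Sanchez and M.~Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{A class of perverse sheaves on a partial flag manifold}, Represent. Theory \textbf{11} (2007).

\bibitem[MT]{MT} G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974).

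\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}
\end{document}
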